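# A short proof that primitive groups of generalized hexagons and octagons are of Lie type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schneider and Van Maldeghem proved that a flag-transitive, point-primitive and line-primitive automorphism group of a finite generalized hexagon or octagon is almost simple of Lie type. We give a short proof based on one lemma about commuting conjugates. It does not use flag-transitivity, the O'Nan–Scott theorem, any information about primitive subgroups of symmetric groups, or a computer. A short supplement also removes line-primitivity.

## 1. Introduction

Throughout, $\mathcal S$ is a finite thick generalized hexagon or octagon with point set $\mathcal P$ and line set $\mathcal L$, and $G\le\operatorname{Aut}\mathcal S$. The Tits group counts as a group of Lie type.

**Theorem.** *If $G$ is primitive on $\mathcal P$ and on $\mathcal L$, then $G$ is almost simple of Lie type.*

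### Previous results

Schneider and Van Maldeghem [SV, Theorem 2.1] proved this for flag-transitive $G$. They go through the O'Nan–Scott types and then treat a socle $A_n$ in three cases, according as a point stabilizer is intransitive, imprimitive or primitive on the $n$ letters. The last case uses Maróti's order bound, the classification of primitive groups of degree at most $106$, and computer calculations.

Bamberg, Glasby, Popiel, Praeger and Schneider [BGPPS] showed that point-primitivity alone suffices. This remains the best general result; see the survey in [A, Table 1]. Their proof also goes through the O'Nan–Scott types and the same three cases for $A_n$. Both papers quote Buekenhout and Van Maldeghem [BV] for the sporadic groups and for $A_n$ with $n\le13$.

### What is new

The contribution is the proof. We show that, up to duality, any involution $z$ in a simple factor of the socle moves some point $x$ to a collinear point. Primitivity then implies that the elements $h\in G_x$ for which $z^h$ commutes with $z$ do not generate $G_x$.

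This fact excludes all nonabelian, nonsimple minimal normal subgroups at once. Together with an averaging inequality, it also excludes all transitive point stabilizers in $A_n$ and $S_n$ for $n\ge17$, whether primitive or not. Intransitive stabilizers and the degrees $n\le16$ need only brief arguments.

Sections 2 and 3 contain the whole proof. We quote no lemma of [SV] or [BGPPS]. Like those papers, we use the classification of finite simple groups and quote [BV] for the sporadic groups. There are two optional supplements: Section 4 recovers the stronger theorem of [BGPPS], and the Appendix replaces the citation of [BV] by a check of group orders.

### Credit for ideas

Lemma 1 and Step 1 adapt [SV, Lemma 3.2]. Lemma 2 abstracts an argument used in [BGPPS] for the simple diagonal and twisted wreath types. Lemma 3 combines Benson's trace method [B, TTV] with an observation modulo $4$ from [SV, BGPPS]. Double transpositions were suggested as a shortcut, when $\gcd(s,t)>1$, in [SV, Section 6]. The averaging in Step 4 refines the usual proof of the separation theorem of [BBMN].

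### Standard facts

The incidence graph of $\mathcal S$ is connected and has girth $12$ or $16$. Each line has $s+1\ge3$ points, and each point is on $t+1\ge3$ lines. We use the following facts; see [FH], [VM] and [BCN, Section 6.5].

**(F1)** $|\mathcal P|=(s+1)\Psi$ and $|\mathcal L|=(t+1)\Psi$. Here $\Psi=1+st+s^2t^2$ for a hexagon, and $\Psi=(1+st)(1+s^2t^2)$ for an octagon.

**(F2)** For a hexagon $st$ is a square, and for an octagon $2st$ is a square. In both cases $\Psi$ is odd.

**(F3)** The collinearity graph of a hexagon has eigenvalue $s(t+1)$ on the constant vectors. Its eigenvalues on their orthogonal complement are $s-1\pm\sqrt{st}$ and $-t-1$.

Groups act on the right. We write $x\sim y$, and call $x,y$ *neighbours*, if they are distinct collinear points. Their line is then $\langle x,y\rangle$. Since the incidence graph has no cycle of length at most $8$, we have:

**(Q)** If two distinct points have two distinct common neighbours, then all four points lie on one line.

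## 2. Three lemmas

**Lemma 1.** *Let $g,h$ be commuting automorphisms, and let $x$ be a point with $x\sim xg$ and $x\sim xh$. Then $\langle x,xh\rangle$ contains $xg$ or $xg^{-1}$.*

*Proof.* This is clear if $xh=xg$ or $xh=xg^{-1}$. Otherwise $xg$ and $xh$ are distinct common neighbours of the distinct points $x$ and $xgh=xhg$, and (Q) applies. ∎

Say that an automorphism $g$ **slides** the point $x$ if it moves $x$ and fixes a line through $x$.

**Lemma 2.** *Let $G$ be point-primitive, and let $g\in G$ slide $x$. Then the elements $h\in G_x$ for which $g^h$ commutes with $g$ generate a proper subgroup of $G_x$.*

*Proof.* Let $L$ be a line through $x$ fixed by $g$. It contains $xg$ and $xg^{-1}$. Suppose that $h\in G_x$ and that $g^h$ commutes with $g$. By Lemma 1, the line $Lh=\langle x,xg^h\rangle$ contains $xg$ or $xg^{-1}$, so $Lh=L$.

If such elements generated $G_x$, then $L$ would be fixed by $\langle G_x,g\rangle$. This group is $G$, since $G_x$ is maximal. By transitivity every point would lie on $L$, which is absurd. ∎

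**Lemma 3.** *An involution $z$ in a nonabelian simple subgroup of $\operatorname{Aut}\mathcal S$ fixes a point or a line.*

*Proof.* Suppose not. Then $|\mathcal P|$ and $|\mathcal L|$ are even. By (F1) and (F2), $s$ and $t$ are odd and $\mathcal S$ is a hexagon. A nonabelian simple group acts by even permutations, so $4$ divides $|\mathcal P|$ and $s\equiv3\pmod4$. Thus $st$ is a square while $s$ is not. Hence some prime $p$ divides both $s$ and $t$, and so also $\sqrt{st}$.

Let $A$ be the adjacency matrix of the collinearity graph, let $B=A+(t+1)I$, and let $Z$ be the permutation matrix of $z$ on $\mathcal P$. By (F3), $B$ has eigenvalue $(s+1)(t+1)$ on the constants, and all its other eigenvalues are integers divisible by $p$. The matrix $Z$ commutes with $B$, has eigenvalues $\pm1$, and fixes the constants. Therefore
$$\operatorname{tr}(ZB)\equiv(s+1)(t+1)\equiv1\pmod p.$$
So the trace is nonzero, and some point $x$ satisfies $xz=x$ or $xz\sim x$. In the second case $z$ fixes $\langle x,xz\rangle$. Either case is a contradiction. ∎

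## 3. Proof of the Theorem

Let $M$ be a minimal normal subgroup of $G$. Recall that every nontrivial normal subgroup of a primitive group is transitive.

### Step 1. $C_G(M)=1$

Choose a point $x$ and $g\in M$ with $x\sim xg$. As $t+1\ge3$, some line through $x$ contains neither $xg$ nor $xg^{-1}$. By Lemma 1, no element of $C_G(M)$ maps $x$ to another point of this line. So the normal subgroup $C_G(M)$ is intransitive, and hence trivial.

It follows that $M=T_1\times\dots\times T_k$ with each $T_i$ nonabelian and simple. Since $G=MG_x$, every point stabilizer $G_x$ permutes the $T_i$ transitively.

### Step 2. Any given involution $z\in T_1$ may be assumed to slide a point

By Lemma 3, $z$ fixes some, but not all, vertices of the connected incidence graph. So some edge has one end fixed and the other moved. The hypotheses of the Theorem are self-dual. After interchanging points and lines if necessary, the fixed end is a line, and $z$ slides the other end.

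This is our only use of line-primitivity.

### Step 3. $G$ is almost simple

Suppose that $k\ge2$. Since $T_1$ has even order, Step 2 gives $z\in T_1$ sliding a point $x$. The elements $h\in G_x$ with $T_1^h\ne T_1$ form the complement of a proper subgroup, so they generate $G_x$. For each of them, $z^h$ commutes with $z$. This contradicts Lemma 2.

Thus $M$ is simple, and $M\le G\le\operatorname{Aut}M$ by Step 1.

### Step 4. $M$ is not $A_n$ with $n\ge17$

Otherwise $G$ is $A_n$ or $S_n$, acting on a set $\Omega$ of $n$ letters. By Step 2, a double transposition $z$ slides a point $x$. Put $H=G_x$, and let $\Delta$ be the set of four letters moved by $z$.

*Suppose that $H$ is transitive on $\Omega$.* For any subgroup $U\le H$, with orbits $O$ on $\Omega$, counting and the Cauchy–Schwarz inequality give
$$\frac1{|U|}\sum_{u\in U}|\Delta\cap\Delta u|=\sum_O\frac{|\Delta\cap O|^2}{|O|}\ge\frac{16}{n},\tag{1}$$
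with equality for $U=H$.

If $\Delta\cap\Delta h=\varnothing$, then $z^h$ commutes with $z$. By Lemma 2, all such $h\in H$ lie in a proper subgroup $K$ of $H$. Applying (1) to $H$ and to $K$ gives
$$|H|-|K|\le\sum_{h\in H\setminus K}|\Delta\cap\Delta h|\le\frac{16}{n}\bigl(|H|-|K|\bigr).$$
Hence $n\le16$, a contradiction.

*Suppose that $H$ is intransitive on $\Omega$.* By maximality, $H$ is the stabilizer of an $m$-subset with $1\le m\le n/2$. So we may identify the points with the $m$-subsets of $\Omega$. Call $|X\setminus Y|$ the *distance* between two such sets. The group $G$ is transitive on the pairs at each distance. As $x\sim xz$, there is $j\in\{1,2\}$, with $j\le m$, such that all pairs at distance $j$ are collinear.

Let $X,Y$ be at distance $1$. Take $m-j$ letters of $X\cap Y$, and add any $j$ of the $n-m-1\ge3$ letters outside $X\cup Y$. This gives at least two common neighbours of $X$ and $Y$, so $X\sim Y$ by (Q).

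If $X,Y$ are at distance $i\ge2$, there are $i^2$ sets at distance $1$ from $X$ and $i-1$ from $Y$. By induction and (Q), any two points are collinear, which is absurd.

### Step 5. $M$ is not $A_n$ with $5\le n\le16$

We first note:

**(P)** *Every prime $p>\max(s,t)+1$ that divides $|G|$ divides $\Psi$.*

Otherwise $p\nmid|\mathcal P|$, so an element of order $p$ fixes a point. All valencies in the incidence graph are less than $p$, so this element fixes every vertex adjacent to a fixed vertex. By connectedness it is trivial, a contradiction.

Put $\Phi=1+st+s^2t^2$ for a hexagon, and $\Phi=1+s^2t^2$ for an octagon. As $M$ is point-transitive, $\Phi$ divides $|M|$. For a hexagon, $9\nmid\Phi$, and every prime divisor $p\ne3$ of $\Phi$ is $1$ modulo $3$, because $st$ has order $3$ modulo $p$. For an octagon, every prime divisor of $\Phi$ is $1$ modulo $4$.

Now $\Phi$ divides $16!$. So it divides $3\cdot7^2\cdot13$ for a hexagon, and $5^3\cdot13$ for an octagon. In particular $st<44$, and (F2) leaves
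$$(st,\Phi)=(4,21),\ (9,91),\ (16,273)\quad\text{for a hexagon},$$
$$(st,\Phi)=(8,65),\ (18,325)\quad\text{for an octagon}.$$
If $st=4$, then $p=5$ contradicts (P). In the other cases $s,t\le9$ and $13\mid\Phi$. Then $n\ge13$, and $p=11$ contradicts (P).

### Step 6. Conclusion

No sporadic simple group acts transitively on the points of a finite thick generalized hexagon or octagon ([BV], or the Appendix). By the classification of finite simple groups, $M$ is of Lie type. ∎

## 4. Supplement: point-primitivity suffices

Assume only that $G$ is point-primitive. Line-primitivity served only to provide the sliding elements in Steps 3 and 4, and Step 3 does not need its element to be an involution. So the following proposition yields the theorem of [BGPPS].

**Proposition.** *Let $M=T_1\times\dots\times T_k$ be as in Step 1.*

*(a) If $k\ge2$, then an element of some $T_i$ slides a point.*

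*(b) If $M=A_n$ with $n\ge17$, then a double transposition slides a point.*

*Proof.* We use the following observation.

**(∗)** *If $x\sim y$, and $a\in G_x\setminus G_y$ commutes with $b\in G_y\setminus G_x$, then $a$ slides $y$.*

Indeed, $x$ and $xb$ are distinct common neighbours of the distinct points $y$ and $ya$. By (Q), $\langle x,y\rangle a=\langle x,ya\rangle=\langle x,y\rangle$.

**(a)** Suppose not. An element that fixes a line and slides no point fixes all points of that line. So by Lemma 3 an involution of $T_1$ fixes a point.

The groups $R_i(x)=T_i\cap G_x$ are all conjugate in $G$, so they are all nontrivial. Their product over $i$ is normal in $G_x$ but not in $G$, so its normalizer is $G_x$. Hence an element of $T_i$ normalizes $R_i(x)$ if and only if it fixes $x$.

Say that $x$ and $y$ *differ at $i$* if $R_i(x)\ne R_i(y)$. If $y=xg_1\cdots g_k$ with $g_i\in T_i$, this happens exactly when $g_i$ moves $x$. Neighbours cannot differ at two indices $i\ne j$, by (∗) applied to $a\in R_i(x)\setminus R_i(y)$ and $b\in R_j(y)\setminus R_j(x)$. So $x\sim xg$ for some $i$ and some $g\in T_i$.

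Choose $h\in G_x$ with $g^h\in T_j$ and $j\ne i$. By Lemma 1, $xg^h$ is collinear with $xg$ or $xg^{-1}$. But it differs from each of these points at both $i$ and $j$, a contradiction.

**(b)** Suppose not. As in (a), a double transposition fixes a point. By a classical theorem of Jordan, a primitive group of degree $n\ge9$ containing a double transposition contains $A_n$ [DM, Example 3.3.1]. So point stabilizers are not primitive on $\Omega$. By maximality, we may identify the points with the partitions of $\Omega$ of one shape: either two parts of unequal size, or at least two parts of a common size greater than $1$.

Given $x\sim y$, call a pair of letters *red* if it lies in a part of $x$ but in no part of $y$. Call it *blue* if the reverse holds. We regard pairs also as transpositions.

*Every red pair meets every blue pair.* Suppose that a red pair $\alpha$ and a blue pair $\beta$ are disjoint. There is at most one pair $\alpha'$ disjoint from $\alpha$ such that $\alpha\alpha'$ fixes $y$, since $\alpha\alpha'$ would have to interchange the two parts of $y$ meeting $\alpha$. The same holds for $\beta$ and $x$.

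Each partition has at most $n/2<n-7$ parts, so any $n-7$ letters include two in the same part. We can therefore choose $\alpha'$ inside a part of $x$, and then $\beta'$ inside a part of $y$, so that the four pairs are disjoint, $\alpha\alpha'$ moves $y$, and $\beta\beta'$ moves $x$. Then $\alpha\alpha'$ slides $y$ by (∗), a contradiction.

*Unequal parts.* Identify each point with its smaller part. Among three points on a line there are two, $x$ and $y$, whose union omits two letters $c,d$. Otherwise the three would be pairwise disjoint sets of size $(n-1)/2$. For $a\in x\setminus y$ and $b\in y\setminus x$, the red pair $\{b,c\}$ misses the blue pair $\{a,d\}$, a contradiction.

*Equal parts.* Each letter lies in as many red pairs as blue pairs. Take a red pair $\{1,2\}$ and blue pairs $\{1,3\}$ and $\{2,4\}$. These four letters are necessarily distinct. A red pair containing $3$ meets $\{2,4\}$ and cannot be $\{2,3\}$, so it is $\{3,4\}$.

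Now all coloured pairs lie in $\{1,2,3,4\}$, so every other letter has the same part in $x$ as in $y$. Thus $x=12|34|56|\cdots$ and $y=13|24|56|\cdots$, with all further parts in common. The double transposition $(2\,3)(5\,6)$ interchanges $x$ and $y$, and so slides $x$. This is a contradiction. ∎

## Appendix: the sporadic groups from their orders

We reprove the result of [BV] used in Step 6, using only the orders of the sporadic groups [At]. Let $M$ be sporadic and point-transitive. We use $\Phi$ and (P) from Step 5, which do not depend on primitivity.

For a hexagon write $st=m^2$ and $F(r)=r^2+r+1$. For an octagon write $st=2m^2$ and $F(r)=2r^2+2r+1$. In both cases $m\ge2$, and $\Phi=F(m-1)F(m)$ with coprime factors. By the group orders and the restrictions on primes in Step 5, $\Phi$ divides the following number $N$.

| $M$ | hexagon | octagon |
|---|---|---|
| $J_4$ | $3\cdot7\cdot31\cdot37\cdot43$ | $5\cdot29\cdot37$ |
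| $Ly$ | $3\cdot7\cdot31\cdot37\cdot67$ | $5^6\cdot37$ |
| all others | $3\cdot7^6\cdot13^3\cdot19\cdot31$ | $5^9\cdot13^3\cdot17\cdot29\cdot41$ |

One factor $d=F(r)>1$, with $r\in\{m-1,m\}$, is prime to $7$ for a hexagon, or to $5$ for an octagon. The number $D=4d-3$, respectively $D=2d-1$, equals $(2r+1)^2$.

For $M\ne J_4,Ly$, write $d=13^ie$ with $13\nmid e$. The values of $D$ for $i=0,1,2,3$ are below, with squares greater than $1$ in bold.

| $e$ | hexagon | $e$ | octagon |
|---|---|---|---|
| 1 | 1, **49**, 673, 8785 | 1 | 1, **25**, 337, 4393 |
| 3 | **9**, 153, **2025**, 26361 | 17 | 33, **441**, 5745, 74697 |
| 19 | 73, 985, 12841, 166969 | 29 | 57, 753, **9801**, 127425 |
| 31 | **121**, 1609, 20953, 272425 | 41 | **81**, 1065, 13857, 180153 |
| 57 | **225**, 2961, 38529, 500913 | 493 | 985, 12817, 166633, 2166241 |
| 93 | 369, 4833, 62865, 817281 | 697 | 1393, 18121, 235585, 3062617 |
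| 589 | 2353, **30625**, **398161**, 5176129 | 1189 | 2377, 30913, 401881, 5224465 |
| 1767 | 7065, 91881, 1194489, 15528393 | 20213 | 40425, 525537, 6831993, 88815921 |

For $J_4$ and $Ly$, the only further octagon values are $D=73$ and $D=2145$, which are not squares. The further hexagon values come from $d=c,3c,31c,93c$:

| $c$ | $D$ |
|---|---|
| 37 | 145, **441**, 4585, 13761 |
| 43 | **169**, 513, **5329**, 15993 |
| 67 | 265, 801, 8305, 24921 |
| $37\cdot43$ | 6361, 19089, 197281, 591849 |
| $37\cdot67$ | 9913, 29745, 307393, 922185 |

The other factor of $\Phi$ is $F(r-1)$ or $F(r+1)$, and it must divide the same $N$.

- For a hexagon this excludes $r=7,10,22,36,87,315$. The respective pairs are $(43,73)$, $(91,133)$, $(463,553)$, $(1261,1407)$, $(7483,7833)$ and $(98911,100173)$. If $r=6$, then $M=J_4$ and $F(7)=57\nmid N$. Hence $m\le6$.
- For an octagon it excludes $r=10,49$, with pairs $(181,265)$ and $(4705,5101)$. Also $F(5)=61\nmid N$. Hence $m\le4$.

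So $\Psi$ is one of
$$21,\quad 91,\quad 273,\quad 21\cdot31,\quad 31\cdot43,\quad 9\cdot65,\quad 19\cdot325,\quad 33\cdot25\cdot41.$$
In each case some prime $p$ contradicts (P).

If $st=4$, take $p=5$. If $st=36$ or $32$, then $M$ is $J_4$ or the Monster, and we take $p=23$. Otherwise $s,t\le9$, and $13$ or $31$ divides $|M|$. Then $p=11$ works unless $M$ is $Ru$ or $Th$. For $Ru$ take $p=29$. For $Th$ take whichever of $13$ and $31$ does not divide $\Psi$. ∎
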